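\documentclass[11pt]{article}

\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Metrics}{\mathcal{L}}
\newcommand{\Level}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}

\begin{document}

\title{Planar and Toroidal Morphs Without Thin Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a new way to morph triangulations, which we call \emph{inflation}. Add $s_u+s_v$ to the length of every edge $uv$, and let the numbers $s_v$ grow in the only way that preserves the total angle at each vertex. We prove that no triangle collapses, and that after rescaling, the triangulation converges to a circle packing. We give two applications.

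First, we construct morphs whose quality does not depend on the size of the input. Suppose we are given two isomorphic triangulations of a triangle, or two isotopic geodesic triangulations of a flat torus, in which every angle is at least $\alpha$. We morph one into the other so that every angle stays above a positive bound that depends only on $\alpha$. The bound is $(\alpha/2)^{O(\Delta)}$, where $\Delta\le 2\pi/\alpha$ is the maximum degree. In contrast, barycentric interpolation between such triangulations can create angles that are exponentially small in the number of vertices.

Second, we prove that for every triangulated surface and every choice of cone angles, the space of piecewise-Euclidean or piecewise-hyperbolic metrics with those cone angles is either empty or diffeomorphic to a Euclidean space. This settles the Euclidean and hyperbolic cases of a conjecture of Luo.
\end{abstract}

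\section{Introduction}

A morph between two drawings of a triangulation is a continuous motion of the vertices, from one drawing to the other, during which every edge stays straight and no triangle collapses. Morphs have been known to exist since 1944, and several efficient algorithms compute them. But a morph is of little use for animation or meshing if its triangles \emph{nearly} collapse, and the standard methods allow this to happen.

The usual measure of the quality of a triangulation is its smallest angle. We therefore ask: If two triangulations have no small angles, is there a morph between them with no small angles, \emph{however many vertices they have}? For homeomorphisms of the plane, the corresponding statement follows from the measurable Riemann mapping theorem~\cite{ab}: a quasiconformal map can be deformed to a conformal map without increasing its distortion. However, that deformation bends the edges of a mesh.

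We answer the question affirmatively, both in the plane and on the flat torus. Our morph uses neither edge collapses nor barycentric weights. It moves each triangulation along a canonical path to the circle packing with the same combinatorics. The same path exists on every triangulated surface with arbitrary cone angles, and it determines the topology of the space of metrics with those cone angles, as conjectured by Luo~\cite{luo06}.

\subsection{Related Work}

\subsubsection{Morphs and Their Quality}

Cairns~\cite{cairns} proved that planar morphs exist by collapsing edges one at a time. Alamdari \etal~\cite{alamdari} refined this strategy to use $O(n)$ linear steps for graphs with $n$ vertices, and Chambers \etal~\cite{celp} extended it to the torus. These morphs create nearly degenerate triangles by design.

Floater and Gotsman~\cite{fg} instead write each vertex as a convex combination of its neighbors and interpolate the weights; an extension of Tutte's spring-embedding theorem~\cite{tutte} keeps the drawing free of crossings. Erickson and Lin~\cite{el} made these morphs piecewise-linear by changing one edge at a time. They also extended the method to the torus, by rescaling the weights with a positive null vector of a directed Laplacian. Their goal was morphs suitable for visualization, and they left open whether the precision problems of barycentric drawings can be avoided. Di Battista and Frati~\cite{df} proved that the resolution of a Floater--Gotsman morph can be exponentially worse than that of its endpoints. Appendix~\ref{A:bad} shows that angles can also become exponentially small. For morphs on other surfaces, see Luo and Luo~\cite{ll} and Erickson and Howard~\cite{eh}.

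In geometry processing, Chen \etal~\cite{chen} morph planar shapes by interpolating their metrics and then flattening conformally. Their distortion bound concerns the continuous setting rather than a fixed mesh. To our knowledge, no earlier method for morphing triangulations guarantees an angle bound that is independent of $n$.

\subsubsection{Spaces of Triangulations}

Bloch, Connelly, and Henderson~\cite{bch} proved that the straight-line drawings of a triangulated disk with a fixed convex boundary form a cell. Connelly \etal~\cite{chhs} conjectured analogous results for closed surfaces of constant curvature. These were proved for the torus by Luo, Wu, and Zhu~\cite{lwz-torus} and by Erickson and Lin~\cite{el}, and for negatively curved surfaces by Luo, Wu, and Zhu~\cite{lwz}; see also~\cite{lrwz}. Cerf~\cite{cerf} recently announced a proof for the sphere. The arguments for the torus and for higher genus rest on versions of Tutte's theorem, which require nonpositive curvature.

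Feng Luo~\cite{luo06} considered a setting that allows curvature of both signs. Fix a triangulated closed surface, and consider all ways to make its faces Euclidean, or all ways to make them hyperbolic, so that each vertex has a prescribed cone angle. Luo showed that this space is a smooth manifold, and conjectured that it is diffeomorphic to a Euclidean space whenever it is nonempty. The subspace of \emph{Delaunay} metrics is well understood through the variational methods of Rivin~\cite{rivin} and Leibon~\cite{leibon}, but those methods do not cover arbitrary triangulations.

\subsubsection{Circle Packings}

A circle packing metric gives each edge $uv$ length $r_u+r_v$, for some positive radii $r_v$. Thurston~\cite{thurston} characterized the cone angles of these metrics and proved that the cone angles determine the packing; see also Colin de Verdi\`ere~\cite{cdv} and Chow and Luo~\cite{cl}. We borrow two ideas from Thurston's proof: the monotonicity of angles in the radii, and an angle count that prevents a set of radii from shrinking to zero. We also adapt the ring lemma of Rodin and Sullivan~\cite{rs}, which bounds the ratio of adjacent radii in a planar packing of bounded degree.

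\subsection{New Results}

Every triangle, considered alone, is a packing of three mutually tangent circles centered at its corners. In a general triangulation, the faces around a vertex $v$ disagree about the radius at $v$. Adding $s_u+s_v$ to the length of each edge $uv$ adds the same amount $s_v$ to all radii at $v$. This operation is an additive counterpart of Luo's multiplicative vertex scaling~\cite{luo04}. Its advantage is that a positive vector $s$ can never violate a triangle inequality.

Our key observation is that the derivative of the vertex angles with respect to $s$ is, up to sign, the transpose of a directed Laplacian. As in Erickson and Lin's toroidal algorithm, the kernel of this matrix is spanned by a \emph{positive} vector. Following that vector preserves every cone angle and increases every radius. The disagreements between faces remain constant while the radii grow, so the rescaled triangulation converges to a circle packing.

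In Section~\ref{S:inflate}, we make this argument precise, extend it to hyperbolic metrics, and deduce the Euclidean and hyperbolic cases of Luo's conjecture (Theorem~\ref{T:cell}). The proof is elementary and also applies to surfaces with boundary.

In Section~\ref{S:fat}, we prove a ring lemma that tolerates disagreements between radii. It implies that inflation never creates thin triangles. Two triangulations with minimum angle $\alpha$ and maximum degree $\Delta$ are then joined, through circle packings, by a morph with minimum angle at least $(\alpha/2)^{21\Delta}$ in the plane (Theorem~\ref{T:plane}), or at least $(\alpha/2)^{44\Delta}$ on the torus (Theorem~\ref{T:torus}). We have not tried to optimize these constants.

Our results have two limitations. Like Floater--Gotsman morphs, our morphs are defined implicitly; moreover, the equations that define them are nonlinear, and we make no claim about running time. Also, in the plane we keep the outer face fixed only when it is a triangle. A larger outer face stays convex but may change shape.

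\section{Definitions and Notation}
\label{S:defs}

\subsection{Triangulations and Morphs}

A \emph{planar triangulation} is a crossing-free straight-line drawing of a $3$-connected graph in which every bounded face is a triangle and the outer boundary is a convex polygon, possibly with flat angles. Because the graph is $3$-connected, no interior edge joins two boundary vertices. Two planar triangulations are \emph{isomorphic} if they draw the same graph with the same outer face and orientation.

A \emph{toroidal triangulation} is a geodesic drawing on a flat torus whose universal cover is a straight-line triangulation of the plane. We allow loops and parallel edges. Two toroidal triangulations are \emph{isotopic} if they are connected by a continuous family of crossing-free drawings, which need not be geodesic.

A \emph{morph} is a continuous family of planar triangulations, or of toroidal triangulations on a fixed torus. A triangulation is \emph{$\alpha$-fat} if every angle of every triangle is at least $\alpha$. In that case $\alpha\le\pi/3$, and the maximum degree $\Delta$ satisfies $3\le\Delta\le 2\pi/\alpha$.

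\subsection{Metrics}

A \emph{triangulated surface} $T$ is a compact connected surface, possibly with boundary, obtained by gluing finitely many triangles along their sides. Let $V$, $E$, and $F$ denote its vertices, edges, and faces. A \emph{metric} on $T$ is a vector $\ell\in\Real^E$ of edge lengths that satisfies the strict triangle inequalities in every face. The metrics form an open convex cone $\Metrics$. In the \emph{Euclidean case}, we realize every face as a Euclidean triangle with the given side lengths; in the \emph{hyperbolic case}, we use hyperbolic triangles. The \emph{angle vector} $\Theta(\ell)\in\Real^V$ records the sum of the angles at each vertex.

For any vector $\theta\in\Real^V$, let $\Level(\theta)$ denote the set of metrics with angle vector $\theta$. In the Euclidean case scaling does not change angles, so we also require each metric in $\Level(\theta)$ to have total edge length $1$.

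\paragraph{Tangent lengths.}
The \emph{tangent length} at the corner $u$ of a face $uvw$ is
\[
	\tfrac12(\ell_{uv}+\ell_{uw}-\ell_{vw}).
\]
Tangent lengths are linear functions of $\ell$, and $\ell$ is a metric if and only if they are all positive. Each side of a face is the sum of the tangent lengths at its two ends.

Define a linear map $\iota\colon\Real^V\to\Real^E$ by $(\iota s)_{uv}=s_u+s_v$. Adding $\iota s$ to $\ell$ adds $s_v$ to every tangent length at $v$; in particular, $\iota$ is injective. A \emph{circle packing} is a metric of the form $\iota s$. We write $[\ell]$ for the class of $\ell$ in the quotient space
\[
	Q=\Real^E/\iota(\Real^V),
\]
which has dimension $|E|-|V|$. The circle packings are exactly the metrics with class $0$. Inequalities between vectors are always coordinatewise.

\paragraph{From metrics to drawings.}
Suppose $T$ is the disk underlying a planar triangulation, and $\ell$ is a Euclidean metric with angle $2\pi$ at each interior vertex and at most $\pi$ at each boundary vertex. Lay out the faces in the plane one after another. Any two points of $T$ are joined by a shortest path, and the angle conditions imply that this path is laid out as a straight segment. Thus the layout is injective and has convex image, so it is a planar triangulation. Similarly, a Euclidean metric on a torus with angle $2\pi$ at every vertex defines a toroidal triangulation on \emph{some} flat torus.

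\section{Inflating Triangulations}
\label{S:inflate}

Fix a triangulated surface $T$. We treat the Euclidean and hyperbolic cases together, starting with a single face.

\begin{lemma}
\label{L:triangle}
Consider a triangle with tangent lengths $x,y,z$, and let $\gamma$ be the angle at the corner with tangent length $x$.
\begin{enumerate}
\item[(a)] We have $\partial\gamma/\partial y>0$ and $\partial\gamma/\partial z>0$.
\item[(b)] We have $\tan^2(\gamma/2)\le y/x$ in the Euclidean case, and $\tan^2(\gamma/2)\le\sinh y/\sinh x$ in the hyperbolic case.
\item[(c)] In the hyperbolic case, the sum of the three angles has negative partial derivatives with respect to $x$, $y$, and $z$, and it tends to $\pi$ whenever one tangent length tends to $0$.
\item[(d)] In the hyperbolic case, $\gamma\to0$ as $x\to\infty$, uniformly in $y$ and $z$. Moreover, multiplying $x,y,z$ by a common factor $0<\tau<1$ increases $\gamma$.
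\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=x+y+z$. The Euclidean and hyperbolic half-angle formulas are
\begin{equation}
\label{eq:half}
	\tan^2\frac\gamma2=\frac{yz}{xp}
	\qquad\text{and}\qquad
	\tan^2\frac\gamma2=\frac{\sinh y\,\sinh z}{\sinh x\,\sinh p}.
\end{equation}
Their logarithmic derivatives with respect to $y$ are $1/y-1/p$ and $\coth y-\coth p$, which are both positive. This proves (a), and (b) follows from $z<p$.

The angles of a hyperbolic triangle with area $A$ sum to $\pi-A$. Thus (c) follows from L'Huilier's formula
\[
	\tan^2\frac A4=\tanh\frac x2\,\tanh\frac y2\,\tanh\frac z2\,\tanh\frac p2.
\]

Finally, $\sinh p\ge e^x\sinh(y+z)\ge e^x\sinh y\sinh z$, which implies the first part of (d). The function $g(t)=t\coth t$ is convex and increasing on $[0,\infty)$, so
\[
	g(y)+g(z)\le g(0)+g(y+z)<g(x)+g(p).
\]
When we scale $x,y,z$ by $\tau$, the derivative of $\log\tan^2(\gamma/2)$ at $\tau=1$ is $g(y)+g(z)-g(x)-g(p)$, which is negative. This holds for every triangle, so the second part of (d) follows.
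\end{proof}

For any metric $\ell$, let $J(\ell)$ denote the Jacobian of the map $s\mapsto\Theta(\ell+\iota s)$ at $s=0$; its entry $J_{uv}$ is $\partial\Theta_u/\partial s_v$. Summing Lemma~\ref{L:triangle}(a) and (c) over all faces gives two properties.
\begin{itemize}
\item For distinct vertices $u$ and $v$, we have $J_{uv}\ge0$, with strict inequality if $u$ and $v$ share a face.
\item Every column of $J$ has sum zero in the Euclidean case, and negative sum in the hyperbolic case.
\end{itemize}
The next lemma is the maximum principle for such matrices.

\begin{lemma}
\label{L:compare}
Let $\ell$ and $\ell+\iota s$ be metrics.
\begin{enumerate}
\item[(a)] In the Euclidean case, if $\Theta(\ell+\iota s)=\Theta(\ell)$, then $s=0$ or $s>0$ or $s<0$.
\item[(b)] In the hyperbolic case, if $\Theta(\ell+\iota s)\le\Theta(\ell)$, then $s\ge0$.
\end{enumerate}
The same conclusions hold for any vector $s$ such that $J(\ell)s=0$ or $J(\ell)s\le0$, respectively.
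\end{lemma}

\begin{proof}
Because $\Metrics$ is convex, we have $\Theta(\ell+\iota s)-\Theta(\ell)=Js$, where $J=\int_0^1J(\ell+t\,\iota s)\,dt$. This matrix also has the two properties above. So it suffices to consider any matrix $J$ with those properties and any vector $s$ with $Js\le0$.

Let $A=\{v\mid s_v<0\}$ and $c_v=\sum_{u\in A}J_{uv}$. Then
\[
	\sum_v c_vs_v=\sum_{u\in A}(Js)_u\le0.
\]
If $v\notin A$, then $c_v\ge0$ and $s_v\ge0$. If $v\in A$, then $s_v<0$, and $c_v$ is the sum of column $v$ minus $\sum_{u\notin A}J_{uv}$, so $c_v\le0$. Thus every term $c_vs_v$ is nonnegative, which implies that $c_v=0$ for all $v\in A$.

In the hyperbolic case the column sums are negative, so $A$ is empty. In the Euclidean case, no vertex in $A$ shares a face with a vertex outside $A$. Since $T$ is connected, either $s<0$ or $s\ge0$. If $Js=0$, the same argument applies to $-s$, which proves (a).
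\end{proof}

In the Euclidean case, let $H$ be the hyperplane of vectors in $\Real^V$ whose coordinates sum to $\pi|F|$, and define
\[
	\Phi\colon\Metrics\to Q\times H\times\Real,
	\qquad
	\Phi(\ell)=\Big([\ell],\ \Theta(\ell),\ \sum_e\ell_e\Big).
\]
In the hyperbolic case, define $\Phi\colon\Metrics\to Q\times\Real^V$ by $\Phi(\ell)=([\ell],\Theta(\ell))$.

\begin{lemma}
\label{L:chart}
The map $\Phi$ is a diffeomorphism onto an open set.
\end{lemma}

\begin{proof}
Suppose $\Phi(\ell')=\Phi(\ell)$. Then $\ell'=\ell+\iota s$ for some $s$, and the two angle vectors agree. In the Euclidean case the total lengths also agree, so $s$ is neither positive nor negative, and Lemma~\ref{L:compare}(a) implies that $s=0$. In the hyperbolic case, we get $s=0$ by applying Lemma~\ref{L:compare}(b) in both directions. Thus $\Phi$ is injective. The same argument, using the last sentence of Lemma~\ref{L:compare}, shows that the differential of $\Phi$ is injective. In both cases the domain and the target have dimension $|E|$, so the inverse function theorem completes the proof.
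\end{proof}

The following lemma is Thurston's angle count~\cite{thurston}.

\begin{lemma}
\label{L:limit}
Let $\ell^{(1)},\ell^{(2)},\dots$ be metrics that converge to $\iota s$ for some $s\ge0$, where $s\ne0$ in the Euclidean case. Suppose their angle vectors converge to a vector $\theta$ that is a convex combination of angle vectors of metrics. Then $s>0$.
\end{lemma}

\begin{proof}
Suppose the set $A=\{v\mid s_v=0\}$ is nonempty, and let $N$ be the number of faces with at least one corner in $A$. In each of these faces, Lemma~\ref{L:triangle}(b) implies that the angles at vertices outside $A$ tend to $0$. The sum of all three angles tends to $\pi$, by Lemma~\ref{L:triangle}(c) in the hyperbolic case. It follows that $\sum_{v\in A}\theta_v=\pi N$.

On the other hand, every metric $\ell$ satisfies $\sum_{v\in A}\Theta_v(\ell)<\pi N$. In the hyperbolic case, this holds because the angles of each face sum to less than $\pi$. In the Euclidean case, it holds because $A\ne V$, so one of the $N$ faces has a corner outside $A$. The vector $\theta$ inherits this strict inequality, which is a contradiction.
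\end{proof}

We can now define inflation. To obtain a compact parameter interval, we shrink the original metric instead of letting the radii grow without bound.

\begin{lemma}
\label{L:inflate}
For every metric $\ell\in\Level(\theta)$ and every $\tau\in[0,1]$, there is a unique metric in $\Level(\theta)$ of the form
\[
	\ell_\tau=\tau\ell+\iota s.
\]
The vector $s$ is nonnegative, and $\ell_\tau$ depends continuously on $\ell$ and $\tau$. Finally, $\ell_1=\ell$, and $\ell_0$ is the unique circle packing in $\Level(\theta)$.
\end{lemma}

\begin{proof}
We are looking for a metric in $\Level(\theta)$ with class $\tau[\ell]$. Let $I$ be the set of all $\tau\in[0,1]$ for which such a metric exists. Lemma~\ref{L:chart} implies that $I$ is open in $[0,1]$, that the metric is unique, and that it varies continuously. Clearly $1\in I$.

First we prove that $s\ge0$ for every $\tau\in I$. If $\tau=0$, the entries of $s$ are the tangent lengths of $\ell_0$, so they are positive. If $\tau>0$, then $\tau\ell$ is a metric, and we can compare it with $\ell_\tau$. In the Euclidean case, these two metrics have the same angle vector, and their total lengths are $\tau$ and $1$. So $s$ is not negative, and Lemma~\ref{L:compare}(a) implies that $s\ge0$. In the hyperbolic case, Lemma~\ref{L:triangle}(d) gives us $\Theta(\ell_\tau)=\theta\le\Theta(\tau\ell)$, so Lemma~\ref{L:compare}(b) implies that $s\ge0$.

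Next, $s$ is bounded over all $\tau\in I$. In the Euclidean case, this follows from the normalization of total length. In the hyperbolic case, every tangent length at $v$ is at least $s_v$. If $s_v$ were unbounded, Lemma~\ref{L:triangle}(d) would force $\theta_v=0$, which is impossible.

It remains to prove that $I$ is closed. Consider a sequence in $I$ that converges to some $\tau^*$. After passing to a subsequence, the corresponding vectors $s$ converge to some $s^*\ge0$. If $\tau^*>0$, then all tangent lengths of $\tau^*\ell+\iota s^*$ are positive. If $\tau^*=0$, they are positive by Lemma~\ref{L:limit}; in the Euclidean case, $s^*\ne0$ because $\iota s^*$ has total length $1$. Either way, the limit is a metric, and it lies in $\Level(\theta)$ by continuity. We conclude that $\tau^*\in I$, and therefore $I=[0,1]$.
\end{proof}

We call the path $\tau\mapsto\ell_\tau$, traversed from $1$ to $0$, the \emph{inflation} of $\ell$. In the Euclidean case, the rescaled metric $\ell_\tau/\tau$ keeps its class and its angle vector, so its velocity is $\iota$ applied to a null vector of $J$. This is the description given in the introduction.

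\subsection{Deformation Spaces with Prescribed Cone Angles}

\begin{theorem}
\label{T:cell}
Let $T$ be any triangulated surface, and let $\theta\in\Real^V$ be any vector. In both the Euclidean and the hyperbolic case, the space $\Level(\theta)$ is either empty or diffeomorphic to $\Real^{|E|-|V|}$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:chart} implies that $\Level(\theta)$ is a smooth submanifold of $\Metrics$, and that $\ell\mapsto[\ell]$ maps it diffeomorphically onto an open subset of $Q$. By Lemma~\ref{L:inflate}, this subset is star-shaped with respect to the origin. Every nonempty open star-shaped subset of $\Real^d$ is diffeomorphic to $\Real^d$~\cite{gt}.
\end{proof}

Dropping the Euclidean normalization adds one factor of $\Real$. Thus Theorem~\ref{T:cell} proves Luo's conjecture for Euclidean and hyperbolic metrics, with no restriction on the signs of the curvatures.

The theorem also recovers earlier results. If $T$ is a disk with $n$ vertices, three of them on the boundary, and $\theta$ comes from a planar triangulation, then $\Level(\theta)$ is the space of drawings of $T$ with a fixed outer triangle. It is therefore a copy of $\Real^{2n-6}$, which is the theorem of Bloch, Connelly, and Henderson~\cite{bch} for triangles. On the torus, with every cone angle equal to $2\pi$, the contraction of $\Level(\theta)$ can be carried to a fixed torus by affine maps, as in the proof of Theorem~\ref{T:torus} below. Thus each isotopy class of toroidal triangulations is contractible up to translation~\cite{lwz-torus,el}.

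\section{Morphing Without Thin Triangles}
\label{S:fat}

From now on all metrics are Euclidean. In the next two lemmas, $\Gamma$ is either a planar triangulation or the universal cover of a toroidal triangulation. For each vertex $v$, let $m_v$ denote the smallest tangent length at $v$.

\begin{lemma}
\label{L:disk}
The open disk with center $a$ and radius $m_a$ meets no edge of $\Gamma$ that is not incident to the vertex $a$. If $a$ is an interior vertex, this disk lies inside the region covered by $\Gamma$.
\end{lemma}

\begin{proof}
Consider any face $abc$, and draw a disk around each corner whose radius is the tangent length at that corner. These three disks are mutually tangent, and the closed disks around $b$ and $c$ cover the edge $bc$. So every point of $bc$ has distance at least $m_a$ from $a$.

Now let $q$ be a point on an edge not incident to $a$. The region covered by $\Gamma$ is convex, so the segment $aq$ starts in some closed face $abc$, and it must meet the edge $bc$. Thus $|aq|\ge m_a$. Similarly, if $a$ is an interior vertex, every segment of length less than $m_a$ that starts at $a$ stays in a face incident to $a$.
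\end{proof}

The next lemma extends the ring lemma of Rodin and Sullivan~\cite{rs}, which is essentially the case $w=0$, to radii that agree only up to an additive error.

\begin{lemma}
\label{L:ring}
Fix $0<\alpha\le\pi/3$ and an integer $\Delta\ge3$, and let $\Lambda=1+(16\Delta/\alpha)^2$. Let $u$ be a vertex of $\Gamma$ with degree at most $\Delta$ and total angle at least $\alpha$. Suppose that at $u$ and at each neighbor of $u$, any two tangent lengths differ by at most $w$. Then every neighbor $v$ of $u$ satisfies
\[
	m_v+w>\frac{m_u+w}{\Lambda^{\Delta}}.
\]
\end{lemma}

\begin{proof}
Write $\rho_z=m_z+w$ for each vertex $z$, and suppose that $\rho_v\Lambda^\Delta\le\rho_u$ for some neighbor $v$. Because $u$ has at most $\Delta-1$ other neighbors, one of the $\Delta$ open intervals
\[
	\big(\rho_v\Lambda^j,\ \rho_v\Lambda^{j+1}\big),\qquad 0\le j<\Delta,
\]
contains $\rho_z$ for no neighbor $z$. Denote this interval by $(\eps,\Lambda\eps)$. Call a vertex $z$ \emph{small} if $\rho_z\le\eps$ and \emph{large} if $\rho_z\ge\Lambda\eps$. Then $u$ is large, $v$ is small, and every neighbor of $u$ is small or large. We also have $w\le\eps$. So for $u$ and its neighbors, we have the following bounds:
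\begin{itemize}
\item Every tangent length at a small vertex is at most $\eps$.
\item Every tangent length at a large vertex $z$ lies between $m_z$ and $m_z+\eps$, and $m_z\ge(\Lambda-1)\eps$.
\end{itemize}
Let $\eta=2/\sqrt{\Lambda-1}=\alpha/(8\Delta)$. By Lemma~\ref{L:triangle}(b), if a face incident to $u$ has a small vertex, then its angle at each large vertex is at most $\eta$. Because $\Delta\eta<\alpha$, \emph{some face incident to $u$ has no small vertex}. We also note that $(\Delta+2)\eta<1/4$, and that
\begin{equation}
\label{eq:room}
	2\Delta\eps+\tfrac14(m_z+2\eps)<m_z
	\qquad\text{for every large vertex $z$.}
\end{equation}

Let $v_1,\dots,v_k$ be a maximal run of small neighbors that are consecutive around $u$. Consecutive vertices in this run are at distance at most $2\eps$, so $|v_1v_k|\le2\Delta\eps$. The run does not contain every neighbor of $u$. So after reversing it if necessary, we can assume that $v_k$ is followed by a large neighbor $b$. There are two cases to consider.

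\emph{Case 1: $v_1$ is preceded by a large neighbor $a$.} We have $a\ne b$, because otherwise every face incident to $u$ would have a small vertex. The directions from $u$ to $a$ and from $u$ to $b$ differ by at most $\Delta\eta$. The direction from $v_1$ to $a$ differs from the direction from $u$ to $a$ by the angle at $a$ in the face $uv_1a$, which is at most $\eta$; the same holds for $v_k$ and $b$. Thus the directions from $v_1$ to $a$ and from $v_k$ to $b$ differ by less than $1/4$.

By symmetry, we can assume that $|v_1a|\le|v_kb|$. Let $q$ be the point on the edge $v_kb$ at distance $|v_1a|$ from $v_k$. Since $|v_1a|\le m_a+2\eps$, inequality~\eqref{eq:room} gives us
\[
	|aq|\le|v_1v_k|+\tfrac14|v_1a|<m_a.
\]
But the edge $v_kb$ is not incident to $a$, contradicting Lemma~\ref{L:disk}.

\emph{Case 2: $uv_1$ is a boundary edge.} If $b$ were a boundary vertex, then $ub$ would be the other boundary edge at $u$, and every face incident to $u$ would have a small vertex. So $b$ is an interior vertex. As in the first case, the direction from $v_k$ to $b$ differs from the direction from $u$ to $v_1$ by less than $1/4$. Thus the distance from $b$ to the line through $u$ and $v_1$ is at most
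\[
	|v_1v_k|+\tfrac14|v_kb|\le 2\Delta\eps+\tfrac14(m_b+2\eps)<m_b.
\]
But this line supports the outer polygon, again contradicting Lemma~\ref{L:disk}.
\end{proof}

\begin{lemma}
\label{L:fat}
Let $\ell$ be the normalized metric of an $\alpha$-fat planar or toroidal triangulation with maximum degree $\Delta$, and let $\beta=(\alpha/2)^{21\Delta}$. Then $\ell_\tau$ is $\beta$-fat for every $\tau\in[0,1]$. The same holds for every circle packing on the same triangulated surface that has angle $2\pi$ at each interior vertex and angle between $\alpha$ and $\pi$ at each boundary vertex.
\end{lemma}

\begin{proof}
We first compare nearby tangent lengths of $\ell$. A corner with angle $\gamma$, in a triangle with inradius $r$, has tangent length $r\cot(\gamma/2)$. Since $\alpha\le\gamma\le\pi-2\alpha$, this length lies between $r\alpha$ and $2r/\alpha$. So two tangent lengths in the same face have ratio at most $2/\alpha^2$. It follows that each side of a face is between $1$ and $1+2/\alpha^2\le(2/\alpha)^2$ times the tangent length at either of its ends. Thus, tangent lengths change by a factor of at most $(2/\alpha)^2$ when we step to another corner of the same face, or to the next corner around the same vertex.

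Fix a vertex $u$, working in the universal cover in the toroidal case. Any two corners at $u$ or at its neighbors are connected by at most $3\Delta$ such steps. So their tangent lengths in $\ell$ have ratio at most $K=(2/\alpha)^{6\Delta}$. Let $X$ be the largest of these tangent lengths, and set $w=\tau X$.

Now lay out $\ell_\tau=\tau\ell+\iota s$ as in Section~\ref{S:defs}, and let $m_z$ refer to this layout. Let $z$ be $u$ or a neighbor of $u$. Each tangent length of $\ell_\tau$ at $z$ equals $s_z$ plus $\tau$ times the corresponding tangent length of $\ell$. Therefore, any two of them differ by at most $w$. Moreover, because $s_z\ge0$, we have $m_z\ge w/K$. For each neighbor $v$ of $u$, Lemma~\ref{L:ring} now gives us
\[
	(1+K)\,m_v\ \ge\ m_v+w\ >\ \frac{m_u+w}{\Lambda^\Delta}.
\]
Every tangent length at $u$ is at most $m_u+w$, and $u$ was arbitrary. We conclude that any two tangent lengths in the same face of $\ell_\tau$ have ratio at most $R=(1+K)\Lambda^\Delta$. Formula~\eqref{eq:half} then implies that every angle $\gamma$ satisfies $\tan^2(\gamma/2)\ge1/(3R^2)$, and therefore $\gamma\ge1/R$.

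Finally, the inequalities $\Delta\le2\pi/\alpha$ and $2/\alpha\ge6/\pi$ imply that
\[
	\Lambda\le1+(8\pi)^2(2/\alpha)^4\le(2/\alpha)^{14}.
\]
Thus $R\le2\,(2/\alpha)^{20\Delta}\le1/\beta$, as required. For a circle packing, the same argument applies with $w=0$.
\end{proof}

If two planar triangulations have different boundary angles, they inflate to different circle packings. We connect those packings using a standard consequence of Thurston's argument.

\begin{lemma}
\label{L:packings}
Suppose $\Level(\theta^0)$ and $\Level(\theta^1)$ are nonempty, and let $\theta^t=(1-t)\theta^0+t\theta^1$. For every $t\in[0,1]$, the space $\Level(\theta^t)$ contains a unique circle packing, which depends continuously on $t$.
\end{lemma}

\begin{proof}
The set of parameters $t$ for which this packing exists contains $0$ by Lemma~\ref{L:inflate}, and it is open by Lemma~\ref{L:chart}. It is also closed. Indeed, every sequence of normalized packings has a subsequence converging to $\iota s$ for some nonzero $s\ge0$, and Lemma~\ref{L:limit} implies that $s>0$. Uniqueness and continuity follow from Lemma~\ref{L:chart}.
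\end{proof}

\begin{theorem}
\label{T:plane}
Let $\Gamma_0$ and $\Gamma_1$ be isomorphic $\alpha$-fat planar triangulations with maximum degree $\Delta$. There is a morph from $\Gamma_0$ to $\Gamma_1$ in which every angle of every triangle is always at least
\[
	(\alpha/2)^{21\Delta}\ \ge\ (\alpha/2)^{42\pi/\alpha}.
\]
If $\Gamma_0$ and $\Gamma_1$ have the same outer triangle, that triangle remains fixed throughout the morph.
\end{theorem}

\begin{proof}
Let $\theta^0$ and $\theta^1$ be the angle vectors of the two triangulations. We concatenate three paths of metrics: the inflation of $\Gamma_0$, the path of circle packings from Lemma~\ref{L:packings}, and the reversed inflation of $\Gamma_1$. Along all three paths, each interior vertex has angle $2\pi$, and each boundary vertex has angle between $\alpha$ and $\pi$. So every metric on these paths defines a planar triangulation, and Lemma~\ref{L:fat} gives the angle bound.

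Each metric determines its drawing up to an orientation-preserving similarity. To specify the similarity, choose one boundary edge, and move it continuously from its position in $\Gamma_0$ to its position in $\Gamma_1$, keeping its length positive. If the two outer faces are the same triangle, then $\theta^0=\theta^1$, so the angles of the outer triangle never change. In this case, holding one boundary edge fixed holds the entire triangle fixed.
\end{proof}

\subsection{Morphing on the Flat Torus}

Inflating a toroidal triangulation changes the shape of the torus. We undo this change with a linear map, whose distortion we bound with the classical length--area argument of Gr\"otzsch.

The \emph{dilatation} of an orientation-preserving linear map $B$ is $\|B\|^2/\det B$, or equivalently, the ratio of its singular values. A map and its inverse have the same dilatation, and dilatation is submultiplicative. A map with dilatation $D$ shrinks no angle by more than a factor of $D$.

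\begin{theorem}
\label{T:torus}
Let $\Gamma_0$ and $\Gamma_1$ be isotopic $\alpha$-fat triangulations of a flat torus, with maximum degree $\Delta$. There is a morph from $\Gamma_0$ to $\Gamma_1$, on the same torus, in which every angle of every triangle is always at least
\[
	(\alpha/2)^{44\Delta}\ \ge\ (\alpha/2)^{88\pi/\alpha}.
\]
\end{theorem}

\begin{proof}
Let $\Real^2/L$ be the given torus. Because $\Gamma_0$ and $\Gamma_1$ are isotopic, they define metrics on the same triangulated surface $T$, and they identify the fundamental group of $T$ with the lattice $L$ in the same way.

Let $\ell'$ be any metric on $T$ with all angles $2\pi$. Lay out its universal cover in the plane. The fundamental group acts on this layout by translations; specifically, each $\lambda\in L$ acts as translation by $B\lambda$, for some orientation-preserving linear map $B$. Applying $B^{-1}$ to the layout gives us a triangulation $\Gamma(\ell')$ of $\Real^2/L$. Up to translation, this triangulation depends only on $\ell'$, and it does so continuously. The metrics of $\Gamma_0$ and $\Gamma_1$ give back $\Gamma_0$ and $\Gamma_1$, and by Lemma~\ref{L:inflate} they inflate to the same circle packing. Thus, the two inflations, together with a translation, define a morph from $\Gamma_0$ to $\Gamma_1$.

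It remains to bound the angles. By symmetry, it suffices to consider $\ell'=\ell_\tau$, where $\ell$ is the metric of $\Gamma_0$. Lemma~\ref{L:fat} implies that $\ell'$ is $\beta$-fat, where $\beta=(\alpha/2)^{21\Delta}$. The affine map from an equilateral triangle to a triangle with angles $\gamma_1,\gamma_2,\gamma_3$ has a dilatation $D$ that satisfies
\[
	D+\frac1D=\frac{2}{\sqrt3}\,(\cot\gamma_1+\cot\gamma_2+\cot\gamma_3),
\]
so $D\le2\sqrt3/\min_i\gamma_i$. Let $\varphi$ be the piecewise-linear map from the universal cover of $\Gamma_0$ to the layout of $\ell'$. Factoring through an equilateral triangle, we see that $\varphi$ has dilatation at most $D^*=12/(\alpha\beta)$ on each face.

The map $\varphi-B$ is periodic with respect to $L$, so the average of the derivative $\varphi'$ over the torus is $B$. The average of $\det\varphi'$ is the ratio of the areas of the two tori, which is $\det B$. Therefore
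\[
	\|B\|^2\ \le\ \operatorname{avg}\|\varphi'\|^2\ \le\ D^*\operatorname{avg}(\det\varphi')\ =\ D^*\det B.
\]
So $B^{-1}$ has dilatation at most $D^*$, and every angle of $\Gamma(\ell')$ is at least
\[
	\frac{\beta}{D^*}=\frac{\alpha\beta^2}{12}\ge(\alpha/2)^{44\Delta}.\qedhere
\]
\end{proof}

Inflation depends continuously on its input, so these arguments also apply to families of triangulations. For a fixed outer triangle, the set of \emph{all} $\alpha$-fat drawings of a given triangulation can be contracted to a point within the set of $(\alpha/2)^{21\Delta}$-fat drawings. On the torus, the same holds up to translation, with exponent $44\Delta$. In this sense, the deformation spaces studied in~\cite{bch,lwz-torus,el} are contractible uniformly in the number of vertices, in the cases we consider.

\section{Open Questions}

Our angle bounds are polynomial in $\alpha$ for any fixed maximum degree, but exponential in the degree. This dependence is inherited from the ring lemma, so improving it will probably require a morph that avoids circle packings. Is there always a morph with minimum angle $\alpha^{O(1)}$?

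Our morphs can be approximated by piecewise-linear morphs with almost the same angles, but we have not bounded the number of steps. Can $O(n)$ linear steps, as in the morphs of Erickson and Lin~\cite{el}, be combined with an angle bound independent of $n$? One can also ask for a morph of unit duration in which every angle changes at a \emph{speed} that depends only on $\alpha$. Inflation can affect different parts of a triangulation at very different times, so it does not obviously have this property.

Finally, it is natural to ask for uniform angle bounds when an arbitrary convex boundary is pinned, on a fixed hyperbolic surface, and on the sphere. For spherical triangles, the columns of the matrix $J$ have positive sums, and our maximum principle fails. For the same reason, our methods say nothing about the spherical case of Luo's conjecture.

\appendix

\section{A Bad Example}
\label{A:bad}

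Here we show that barycentric interpolation between two fat triangulations of bounded degree can create exponentially small angles, for a suitable choice of valid weights.

Let $v_0v_1v_2$ be an equilateral triangle, and let $c=1/25$. For each $j$ from $3$ to $n-1$, choose a number $\mu_j$ with $c<\mu_j<1$, and join the point
\[
	v_j=(1-\mu_j)\,v_{j-1}+(\mu_j-c)\,v_{j-2}+c\,v_{j-3}
\]
to the three previous vertices. The result is a planar triangulation with maximum degree at most $6$. The edge vectors $d_j=v_j-v_{j-1}$ satisfy the recurrence
\[
	d_j=-\mu_j\,d_{j-1}-c\,d_{j-2}.
\]

Define $\Gamma_0$ by letting $\mu_j$ alternate between $1/10$ and $9/10$, and define $\Gamma_1$ by exchanging these two values. In both drawings, two steps of the recurrence multiply the pair $(d_j,d_{j-1})$ by a matrix with trace $9/100-2c=1/100$ and determinant $c^2$. After division by $c$, this matrix has trace $1/4$ and determinant $1$, so it is conjugate to a rotation. It follows that the $2\times2$ matrices $(d_j,d_{j-1})$ have bounded condition number. Up to translation, each face is the image under one of these matrices of one of finitely many fixed triangles. Thus $\Gamma_0$ and $\Gamma_1$ are $\alpha$-fat for some constant $\alpha>0$ independent of $n$.

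Averaging the two sets of weights gives $\mu_j=1/2$ for all $j$. The characteristic polynomial of the recurrence becomes $(z+2/5)(z+1/10)$, so
\[
	d_j=(-2/5)^j\,a+(-1/10)^j\,b
\]
for two fixed independent vectors $a$ and $b$. The face $v_{n-3}v_{n-2}v_{n-1}$ therefore has an angle of size $O(4^{-n})$.

As described, each vertex gives weight zero to its later neighbors. We can make these weights positive but arbitrarily small, adjusting the other three weights at each vertex so that $\Gamma_0$ and $\Gamma_1$ do not change. By continuity, the averaged weights still produce an angle of size $O(4^{-n})$. On the other hand, Theorem~\ref{T:plane} gives a morph from $\Gamma_0$ to $\Gamma_1$ in which every angle stays above an absolute constant.

\end{document}
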